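# Symmetric Linear Programs for Perfect Matching: Close to Edmonds' Bound, but Below It

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edmonds described the perfect matching polytope of the complete graph $K_n$ by roughly $2^n$ inequalities. In 1988, Yannakakis proved that every linear program for this polytope that treats all vertices alike needs at least about $1.754^n$ inequalities, even with auxiliary variables. This leaves open whether either bound has the right exponential order.

We show that neither does. For large $n$, the smallest symmetric linear program for the perfect matching polytope has size between $1.97^n$ and $(2-\varepsilon)^n$, where $\varepsilon>0$ is an absolute constant. The lower bound comes from a quantitative version of Yannakakis' argument that remains valid after his positivity condition has failed. For the upper bound, we derive the constraint for an odd set from the parity of its slightly smaller subsets. We also obtain a lower bound of $1.66^N$ for symmetric linear programs for the travelling salesman polytope on $N$ cities.

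## 1 Introduction

A central question in polyhedral combinatorics is how many inequalities are needed to express a polytope when auxiliary variables are allowed. Such descriptions are called *extended formulations*, and they can be exponentially smaller than descriptions in the original space. Natural formulations of graph problems tend to be *symmetric*: renaming the vertices of the graph merely permutes their variables and constraints.

The best-known result on symmetric formulations is due to Yannakakis [11]. He showed that for the perfect matching polytope of $K_n$ they have size at least $\binom{n}{n/4}\approx 1.754^n$, up to polynomial factors. Edmonds' description [4] is symmetric and has $\Theta(2^n)$ inequalities. To our knowledge, neither base has been improved in the literature. In particular, it was not known whether auxiliary variables give any exponential saving over Edmonds' description if symmetry has to be preserved.

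We show that they do, but that the saving is small: the base can be lowered to $2-\varepsilon$, and it cannot be lowered below $1.97$. We do not determine the optimal base, and our $\varepsilon$ is tiny.

Both results concern non-negative functions on perfect matchings and their orbits under the symmetric group. The inequalities of a small symmetric formulation yield functions with small orbits. By the Orbit-Stabiliser Theorem, these functions have large stabilisers, which forces each of them to depend only on the edges inside some set of fewer than $n/2$ vertices. The question is then whether such functions can certify that at least one matching edge leaves a given odd set $S$.

After averaging, a certificate becomes a polynomial identity in the number $c$ of edges leaving $S$. Its left-hand side is $c-1$, so some term on the right must be negative at the impossible value $c=0$. Such terms exist only for vertex sets of size more than $n/4$, which explains Yannakakis' bound. We show that up to size $5n/12$ they are too weak to matter, whereas slightly below $n/2$ they are strong enough.

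## 2 Symmetric extensions and the main result

We write $[n]=\{1,\dots,n\}$, and $\mathrm{Sym}_n$ and $\mathrm{Alt}_n$ for the symmetric and alternating groups on $[n]$. For real $z$, let $(z)_r=z(z-1)\cdots(z-r+1)$ and $\binom zr=(z)_r/r!$. The binary entropy function is denoted by $H$.

**The perfect matching polytope.** Let $n$ be even. We identify edge sets of $K_n$ with their characteristic vectors, and let $\mathrm{PM}_n$ be the convex hull of the perfect matchings. For $S\subseteq[n]$, let $c_S(x)$ be the sum of $x_e$ over all edges $e$ with exactly one endpoint in $S$. We say that these edges *cross* $S$. By Edmonds' theorem [4], $\mathrm{PM}_n$ is defined by the degree equations, the inequalities $x_e\ge0$, and the *odd-set inequalities*
$$c_S(x)\ge 1\qquad(|S|\text{ odd},\ |S|\le n/2).$$
For a matching $M$, we write $M[J]$ for the set of its edges with both endpoints in $J$.

**Extensions and symmetry.** We use the general notion of symmetry of Kaibel, Pashkovich and Theis [8].

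**Definition 1.** Let $P$ be a $\mathrm{Sym}_n$-invariant polytope in the edge space of $K_n$. An *extension* of $P$ is a polyhedron $Q\subseteq\mathbb R^D$ together with an affine map $p$ such that $p(Q)=P$. Its *size* is the number of facets of $Q$. It is *symmetric* if for every $\pi\in\mathrm{Sym}_n$ there is an isometry $\kappa$ of $\mathbb R^D$ with $\kappa(Q)=Q$ and $p(\kappa(y))=\pi(p(y))$ for all $y\in Q$. The least size of a symmetric extension is denoted by $\mathrm{sxc}(P)$.

**Theorem 2.** *There is a constant $\varepsilon>0$ such that for all sufficiently large even $n$,*
$$1.97^n\ \le\ \mathrm{sxc}(\mathrm{PM}_n)\ \le\ (2-\varepsilon)^n .$$
*The upper bound is attained by an extension on which $\mathrm{Sym}_n$ acts by permuting coordinates.*

The two bounds are proved in Sections 6 and 7. The proof of the lower bound also applies to $\mathrm{TSP}_N$, the convex hull of the Hamiltonian cycles of $K_N$.

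**Corollary 3.** *For all sufficiently large $N$, we have $\mathrm{sxc}(\mathrm{TSP}_N)\ge1.66^N$.*

## 3 Previous work and the role of symmetry

**Symmetric formulations.** Yannakakis' method [11] was developed further by Kaibel, Pashkovich and Theis [8] and by Braun and Pokutta [2]. These papers treat more general notions of symmetry and matchings of prescribed cardinality. For perfect matchings, they obtain the same base $2^{H(1/4)}\approx1.754$. Yannakakis also related $\mathrm{PM}_n$ to a face of $\mathrm{TSP}_{3n}$, which turns this into a bound of about $1.206^N$ for $\mathrm{TSP}_N$. Braun et al. [1] proved an exponential lower bound for symmetric semidefinite programs for matching. Recently, Pokutta [9] determined the symmetric extension complexity of the spanning tree polytope to be $\Theta(n^3)$.

**Formulations without symmetry.** Rothvoss [10] proved that every extension of $\mathrm{PM}_n$ has size $2^{\Omega(n)}$. Faenza, Fiorini, Grappe and Tiwary [5], building on [8], gave a non-symmetric extension of size $2^{n/2+o(n)}$. It selects a small family of bipartitions of $[n]$. Closing this family under $\mathrm{Sym}_n$ brings its size back to $2^{n-o(n)}$, so the construction does not give the upper bound in Theorem 2.

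**Ideas taken from the literature.** The reductions in Sections 4 and 5 are known. Evaluating a polynomial identity at $c=0$ is a form of Yannakakis' argument, and the resulting functional is the one used by Grigoriev [6] for the parity principle. Our comparison with matchings that have many crossing edges is similar in spirit to the penalty term of Rothvoss [10]. In Section 7, we multiply a polynomial with many consecutive integer roots by a rapidly decaying one, a device familiar from approximate inclusion–exclusion [7]. The new ingredients are Lemma 11 and the construction in Section 7.

## 4 From extensions to orbits of functions

Let $X$ be the vertex set of $P$. The group $\mathrm{Sym}_n$ acts on functions $f:X\to\mathbb R$ by $(\pi f)(x)=f(\pi^{-1}x)$.

**Definition 4.** A finite set $\mathcal F$ of non-negative functions on $X$ is a *symmetric generating set* for $P$ if

- it is closed under $\mathrm{Sym}_n$, and
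- every affine function that is non-negative on $P$ agrees on $X$ with a non-negative linear combination of functions in $\mathcal F\cup\{1\}$.

**Proposition 5** ([11], [8]). *The least cardinality of a symmetric generating set for $P$ is $\mathrm{sxc}(P)$.*

*Proof.* Suppose that $P$ has a symmetric extension of size $r$. By [8, Section 2], it has an extension that is the intersection of $\mathbb R^r_{\ge0}$ with an affine subspace. Moreover, one can choose a preimage $\sigma(x)$ in this extension for each $x\in X$ such that $\sigma(\pi x)$ arises from $\sigma(x)$ by a coordinate permutation depending only on $\pi$. The coordinate functions of $\sigma$ are non-negative and form a set closed under $\mathrm{Sym}_n$. By Farkas' Lemma, this set is generating.

Conversely, given $\mathcal F$, let $A$ be the affine hull of the points $(x,(f(x))_{f\in\mathcal F})$ for $x\in X$. Put $Q=\{(x,y)\in A: y\ge0\}$. Then $Q$ has at most $|\mathcal F|$ facets, and $\mathrm{Sym}_n$ acts on it by permuting coordinates. Its projection to the $x$-coordinates contains $P$. The identities in Definition 4 hold throughout $A$, so the projection also satisfies every inequality valid for $P$. ∎

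The space $A$ is defined by the equations $z=\Pi(z)$, one per coordinate, where $\Pi$ is the orthogonal projection onto $A$. The group permutes these equations. Hence our upper bound also holds if variables and equations are counted, as in [11].

## 5 Approximating stabilisers with supports

We need the following classical description of the large subgroups of $\mathrm{Alt}_n$.

**Theorem 6** ([3, Theorem 5.2A]). *Let $n\ge10$ and $1\le r\le n/2$, and let $G\le\mathrm{Alt}_n$ have index less than $\binom nr$. Then either $G$ contains the pointwise stabiliser in $\mathrm{Alt}_n$ of a set of fewer than $r$ points, or $n$ is even and $G$ has index $\frac12\binom n{n/2}$.*

Call $J\subseteq[n]$ a *support* of $f$ if every even permutation that fixes $J$ pointwise also fixes $f$.

**Corollary 7.** *Let $n$ be sufficiently large and $1\le r\le5n/12$. Every function whose orbit has fewer than $\binom nr$ elements has a support of size less than $r$.*

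*Proof.* The stabiliser of the function in $\mathrm{Alt}_n$ has index less than $\binom nr<\frac12\binom{n}{\lfloor n/2\rfloor}$. So the first case of Theorem 6 applies. ∎

**Lemma 8** ([11]; see also [1, Proposition 3.3]). *If a function $f$ on perfect matchings has a support $J$ with $|J|<n/2$, then $f(M)$ depends only on $M[J]$.*

*Proof.* If $M[J]=M'[J]$, then some permutation fixing $J$ pointwise maps $M$ to $M'$. Since $|J|<n/2$, the matching $M$ has an edge disjoint from $J$. By first transposing its endpoints if necessary, we can make the permutation even. ∎

## 6 The lower bound

A *pattern* is a pair $(J,F)$, where $J\subseteq[n]$ and $F$ is a matching inside $J$. Its *width* is $|J|$, and its *indicator* is the function that is $1$ if $M[J]=F$ and $0$ otherwise.

**Theorem 9.** *Let $s$ be a sufficiently large odd number, let $n=2s$, and let $S\subseteq[n]$ have size $s$. Then the function $c_S-1$ on perfect matchings is not a non-negative linear combination of indicators of patterns of width at most $5n/12$.*

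Fix such a set $S$, and let $S'=[n]\setminus S$. For odd $c\in[1,s]$, let $\Pr_c$ be the uniform distribution on the perfect matchings with $c_S(M)=c$. We first extend the probability of a pattern to a polynomial in $c$ and compute its value at $0$. Then we deal with the patterns for which this value is negative.

### 6.1 The value of a pattern at zero

Let $F'$ be a matching with $p$ edges inside $S$, $q$ edges inside $S'$ and $r$ crossing edges. The distribution $\Pr_c$ is obtained by applying random permutations of $S$ and $S'$ to one fixed matching. Therefore
$$\Pr\nolimits_c[F'\subseteq M]=\frac{(c)_r\;2^p\left(\frac{s-c}2\right)_p\;2^q\left(\frac{s-c}2\right)_q}{(s)_{2p+r}\,(s)_{2q+r}}.\tag{1}$$
The right-hand side is a polynomial in $c$ of degree $|F'|$. By inclusion–exclusion,
$$\Pr\nolimits_c\big[M[J]=F\big]=\sum_{F'}(-1)^{|F'\setminus F|}\Pr\nolimits_c[F'\subseteq M],\tag{2}$$
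where $F'$ ranges over the matchings inside $J$ that contain $F$. Substituting (1) into (2) defines a polynomial $h_{J,F}(c)$ of degree at most $|J|/2$.

Call a vertex of $J$ *exposed* if $F$ does not cover it. Let $x$ and $x'$ be the numbers of exposed vertices in $S$ and $S'$, and put $t=|S\setminus J|$ and $t'=|S'\setminus J|$.

We use the double factorial $u!!=u(u-2)(u-4)\cdots$, with $0!!=1$. It is extended to negative odd integers by the rule $(u-2)!!=u!!/u$. Thus $(-1)!!=1$, and $|(-g)!!|=1/(g-2)!!$ for odd $g\ge3$.

**Lemma 10.** *If $F$ contains a crossing edge, then $h_{J,F}(0)=0$. Otherwise, $t-x$ and $t'-x'$ are odd, and*
$$h_{J,F}(0)=\frac{t!\;t'!}{(t-x)!!\,(t'-x')!!\,\big((s-1)!!\big)^2}.$$

*Proof.* At $c=0$, the polynomial (1) vanishes if $r\ge1$. This proves the first claim. For $r=0$, its value is
$$\frac{(s-2p-1)!!\,(s-2q-1)!!}{((s-1)!!)^2}.$$

Suppose that $F$ has no crossing edge. Then it covers an even number of vertices on each side, so $x+t$ and $x'+t'$ are odd. At $c=0$, the sum (2) factorises as $A(x,t)A(x',t')/((s-1)!!)^2$, where
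$$A(x,t)=\sum_{0\le j\le x/2}(-1)^j\,m_j(x)\,(x+t-2j-1)!!$$
and $m_j(x)$ is the number of $j$-edge matchings in $K_x$.

We show by induction on $x$ that $A(x,t)=t!/(t-x)!!$ whenever $x+t$ is odd. For $x=0$, we have $A(0,t)=(t-1)!!=t!/t!!$. The recurrence $m_j(x+1)=m_j(x)+x\,m_{j-1}(x-1)$ gives
$$A(x+1,t)=A(x,t+1)-xA(x-1,t)=\frac{t!\,(t+1-x)}{(t+1-x)!!}=\frac{t!}{(t-x-1)!!},$$
where the subtracted term is absent if $x=0$. ∎

### 6.2 The case of a negative value

The next lemma says that a pattern can be negative at $0$ only if it is exponentially more likely at some feasible value of $c$.

**Lemma 11.** *Let $s$ be sufficiently large, let $|J|\le5s/6$, and suppose that $h_{J,F}(0)<0$. Then there is an odd $c\in[1,s]$ with*
$$|h_{J,F}(0)|\le e^{-s/300}\,h_{J,F}(c).$$

*Proof.* Write $h=h_{J,F}$. By Lemma 10, $F$ has no crossing edge, and one of $t-x$ and $t'-x'$ is at most $-3$. By symmetry, assume that $g:=x-t\ge3$, and put $b:=t'-x'$. Both $g$ and $b$ are odd.

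We have $t+t'\ge7s/6$, $x+t\le s$ and $x'+t'\le s$. It follows that
$$t\ge \frac s6,\qquad 2t+g\le s,\qquad b\ \ge\ 2t'-s\ \ge\ \frac{4s}3-2t\ \ge\ \frac s3+g.\tag{3}$$
In particular, $b>0$, and Lemma 10 gives
$$|h(0)|=\frac{t!\;t'!\;(g-2)!!}{b!!\,((s-1)!!)^2}.$$

Let $j=2\lfloor s/72\rfloor$ and $c=g+j$. Then $c$ is odd, and (3) shows that $c\le\min(x,b)$. We count the perfect matchings with $M[J]=F$ and $c$ crossing edges, all of which join an exposed vertex of $S$ to $S'\setminus J$.

- There are $\binom xc$ choices for the endpoints of the crossing edges in $S$.
- The other $x-c=t-j$ exposed vertices of $S$ are matched into $S\setminus J$, and the remaining $j$ vertices of that set are paired up. This can be done in $t!/j!!$ ways.
- The $c$ chosen vertices and the $x'$ exposed vertices of $S'$ are matched into $S'\setminus J$, and the remaining $b-c$ vertices are paired up. This can be done in $t'!/(b-c)!!$ ways.

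The total number of perfect matchings with $c$ crossing edges is $s!^2/\big(c!\,((s-c)!!)^2\big)$. Using $s!=s!!\,(s-1)!!$, we obtain
$$\frac{h(c)}{|h(0)|}\ \ge\ \frac{(t+g)!\;\,b!!\;\big((s-c)!!\big)^2}{(t-j)!\;j!!\;(b-c)!!\;(g-2)!!\;(s!!)^2}.$$

Put $\alpha=t/s$, $\beta=b/s$, $\gamma=g/s$ and $\iota=1/36$, and let $L(z)=z\ln z$, with $L(0)=0$. For $0\le u\le s$, we have $\ln u!=L(u)-u+O(\ln s)$ and $\ln u!!=\frac12\ln u!+O(\ln s)$. On substituting these estimates, the linear terms and the terms of order $s\ln s$ cancel, because $c=g+j$. Hence
$$2\ln\frac{h(c)}{|h(0)|}\ \ge\ s\,\Phi-O(\ln s),$$
with an absolute implied constant, where
$$\Phi=2L(\alpha+\gamma)-2L(\alpha-\iota)+L(\beta)-L(\beta-\gamma-\iota)+2L(1-\gamma-\iota)-L(\gamma)-L(\iota).$$
By (3), the lemma follows from the next claim.

**Claim.** *If $0\le\gamma\le\frac23$, $\frac16\le\alpha\le\frac{1-\gamma}2$ and $\beta\ge\frac43-2\alpha$, then $\Phi\ge\frac1{100}$.*

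*Proof of claim.* The function $\varphi(z)=\ln\frac{z}{z-\gamma-\iota}$ is positive and decreasing for $z>\gamma+\iota$. Since $\partial\Phi/\partial\beta=\varphi(\beta)>0$, we may assume that $\beta=\frac43-2\alpha$. The derivative with respect to $\alpha$ is then
$$2\varphi(\alpha+\gamma)-2\varphi\left(\tfrac43-2\alpha\right),$$
which is decreasing. So $\Phi$ is concave in $\alpha$, and only the two endpoints need to be checked.

*Case 1: $\alpha=1/6$.* Here $\beta=1$, and $\Phi$ equals
$$\Phi_1(\gamma)=2L\left(\tfrac16+\gamma\right)+L\left(\tfrac{35}{36}-\gamma\right)-L(\gamma)-2L\left(\tfrac5{36}\right)-L\left(\tfrac1{36}\right).$$
Its derivative is
$$\Phi_1'(\gamma)=\ln\frac{(1/6+\gamma)^2}{\gamma\,(35/36-\gamma)},$$
which is negative exactly between the roots of $72\gamma^2-23\gamma+1$. The minimum is therefore attained at $0$ or at the larger root $\gamma_+=(23+\sqrt{241})/144$. The two values are $\Phi_1(0)=0.0232\ldots$ and $\Phi_1(\gamma_+)=0.0295\ldots$

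*Case 2: $\alpha=(1-\gamma)/2$.* Here $\beta=\frac13+\gamma$. The resulting function $\Phi_2$ satisfies $\Phi_2(0)=0.0563\ldots$ and
$$\Phi_2'(\gamma)=\ln\left(\frac{(1+\gamma)(\frac13+\gamma)}{4\gamma(1-\gamma)}\cdot\Big(1-\frac{\iota^2}{(1-\gamma-\iota)^2}\Big)\right).$$
The first factor is at least $0.95$, because $\frac{24}5\gamma^2-\frac{37}{15}\gamma+\frac13$ has negative discriminant. The second is at least $120/121$, because $1-\gamma-\iota\ge11\iota$. Thus $\Phi_2'>-0.06$, and $\Phi_2(\gamma)>0.056-0.04>0.01$ on $[0,\frac23]$.

This proves the claim and the lemma. ∎

*Proof of Theorem 9.* Suppose that $c_S-1$ is such a combination, with coefficients $\lambda_{J,F}\ge0$. Taking expectations under $\Pr_c$ gives
$$c-1=\sum_{J,F}\lambda_{J,F}\,h_{J,F}(c)\tag{4}$$
for the $(s+1)/2$ odd numbers $c\in[1,s]$. Both sides have degree at most $5s/12$, so (4) is an identity of polynomials. Evaluating it at $0$ and applying Lemma 11 yields
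$$1\le\sum_{h_{J,F}(0)<0}\lambda_{J,F}\,|h_{J,F}(0)|\le e^{-s/300}\sum_{\substack{1\le c\le s\\ c\text{ odd}}}\ \sum_{J,F}\lambda_{J,F}\,h_{J,F}(c)\le s^2e^{-s/300}.$$
This is false for large $s$. ∎

### 6.3 Consequences for matchings and tours

*Proof of the lower bound in Theorem 2.* Let $n'\in\{n-2,n\}$ satisfy $n'\equiv2\pmod4$, and put $r=\lfloor5n'/12\rfloor$. Suppose that $\mathrm{PM}_n$ has a symmetric generating set with fewer than $\binom nr$ elements. By Corollary 7 and Lemma 8, each of its functions depends only on $M[J]$, for some $J$ with $|J|<r$. If $n'=n-2$, restrict all functions to the matchings that contain the edge $\{n-1,n\}$.

Each function is now a non-negative combination of indicators of patterns in $[n']$ of width less than $r$. So is the constant $1$, which is the indicator of the empty pattern. The odd-set inequality for a set $S\subseteq[n']$ of size $n'/2$ then contradicts Theorem 9. Hence
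$$\mathrm{sxc}(\mathrm{PM}_n)\ge\binom nr=2^{H(5/12)n-O(\log n)},$$
and $2^{H(5/12)}=1.972\ldots$ ∎

*Proof of Corollary 3.* We use a variant of Yannakakis' reduction. Let $n\equiv2\pmod 4$ be maximal with $2n\le N$, and put $r=\lfloor5n/12\rfloor$. Cover the cities by disjoint paths $R_1,\dots,R_n$, where $R_i$ has endpoints $u_i\ne v_i$ and all paths except possibly $R_1$ are single edges.

Call a tour *special* if it contains all these paths and no other edge of the form $\{u_i,v_j\}$. A special tour consists of the paths, a perfect matching $M$ on the $u_i$, and a perfect matching on the $v_i$. We regard $M$ as a matching on $[n]$. Every $M$ occurs in some special tour. For a function $f$ on tours, let $\bar f(M)$ be its average over the special tours containing $M$.

Suppose that $\mathrm{TSP}_N$ has a symmetric generating set $\mathcal F$ with fewer than $\binom Nr$ elements. Fix $S\subseteq[n]$ of size $n/2$. Consider the affine function $c_S-1$, evaluated on the edges among the $u_i$, plus the number of missing path edges, plus the number of non-path edges $\{u_i,v_j\}$ used. It is non-negative on all tours and equals $c_S(M)-1$ on special tours. By averaging, $c_S-1$ is a non-negative combination of $1$ and the functions $\bar f$ with $f\in\mathcal F$.

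By Corollary 7, each $f\in\mathcal F$ has a support $J$ with $|J|<r$. Let
$$J'=\{1\}\cup\{i: u_i\in J\text{ or }v_i\in J\}.$$
Take a permutation of $[n]$ that fixes $J'$ pointwise, and apply it simultaneously to the $u_i$ and the $v_i$. This is an even permutation of the cities that fixes $J$ pointwise and preserves the set of special tours. Hence $J'$ is a support of $\bar f$, and $|J'|\le r$. Lemma 8 now gives a contradiction to Theorem 9. Thus
$$\mathrm{sxc}(\mathrm{TSP}_N)\ge\binom Nr=2^{H(5/24)N-O(\log N)},$$
and $2^{H(5/24)}=1.668\ldots$ ∎

## 7 The upper bound

By Edmonds' theorem and Farkas' Lemma, it suffices to generate the functions $x_e$ and $c_S-1$. The functions $x_e$, and the functions $c_S-1$ for odd $|S|<n/3$, are few enough to be included directly. It remains to treat odd sets $S$ of size $s$ with $n/3\le s\le n/2$.

Choose constants $0<\delta\le10^{-4}$ and $0<\tau<\delta/4$, in this order, such that
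$$H(0.495)+2H(3\delta)<1,\qquad 2H(3\tau)\le\tfrac\delta2\log_2 1.1.\tag{5}$$
Let $d=\delta n+O(1)$ be odd, let $t=\tau n+O(1)$ be even, and put $R=d+t$. For a given $s$, let
$$k=\lfloor0.495\,s\rfloor,\qquad s'=s-2k\ge n/300.$$
Throughout, $n$ is sufficiently large. For $0\le p\le k$, define the polynomial
$$\theta_p(c)=\prod_{i=0}^{p-1}\Big(1-\frac c{s-2i}\Big).$$
If $c=c_S(M)$, then $M$ has $m=(s-c)/2$ edges inside $S$, and
$$\binom mp=\binom{s/2}p\,\theta_p(c),\qquad\text{where }\binom{s/2}{p}>0.\tag{6}$$

We use two families of functions. Those of the first family only exhibit edges of $M$. Those of the second exploit the parity of odd sets of size $s-t$.

### 7.1 Functions that exhibit edges

Let $U,Y,Y'\subseteq[n]$ be disjoint, with $|U|\le0.495n$ and $|Y|=|Y'|\le R+1$. Let $I_{U,Y,Y'}(M)$ be $1$ if $M$ matches $U$ within itself and matches $Y$ onto $Y'$, and $0$ otherwise.

Let $\mathcal K$ be the convex cone generated by the polynomials $(c)_r\,\theta_p(c)$ with $0\le r\le R+1$ and $0\le p\le k$.

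**Lemma 12.** *For every $K\in\mathcal K$, the function $M\mapsto K(c_S(M))$ is a non-negative combination of the functions $I_{U,Y,Y'}$.*

*Proof.* Sum $I_{U,Y,Y'}$ over all disjoint $U,Y\subseteq S$ and all $Y'\subseteq[n]\setminus S$ with $|U|=2p$ and $|Y|=|Y'|=r$. The result is $\binom mp\binom cr$. By (6), this is a positive multiple of $(c)_r\theta_p(c)$. ∎

We write $K\succeq K'$ if $K-K'\in\mathcal K$. The next lemma shows that $(c-1)(1-\theta_k)$ lies in $\mathcal K$ with room to spare.

**Lemma 13.** *If $q_2,\dots,q_R$ are real numbers with $|q_r|\le2\cdot2.2^{r-1}$, then*
$$(c-1)(1-\theta_k)+\theta_k\sum_{r=2}^Rq_r\binom cr\ \in\ \mathcal K.$$

*Proof.* Put $w_i=1/(s-2i)$ and $w=\sum_{i<k}w_i$. As $n\to\infty$, this sum tends to $\frac12\ln100>2.3$, so we may assume that $w\ge2.2$. From $\theta_i-\theta_{i+1}=w_i\,c\,\theta_i$ we get
$$\theta_p=\theta_k+\sum_{i=p}^{k-1}w_i\,c\,\theta_i.\tag{7}$$
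For $p=0$, this gives
$$(c-1)(1-\theta_k)=\sum_{i<k}w_i\,(c)_2\,\theta_i.\tag{8}$$
Multiplying (7) by $(c)_r$ and using $c\,(c)_r=(c)_{r+1}+r\,(c)_r$, we also obtain, for $r\le R$,
$$(c)_r\,\theta_p\ \succeq\ (c)_r\,\theta_k+\sum_{i=p}^{k-1}w_i\,(c)_{r+1}\,\theta_i.\tag{9}$$

Starting from (8), apply (9) for $r=2,\dots,R$ in turn, and discard the remaining terms, which contain $(c)_{R+1}$. The coefficient obtained for $(c)_r\theta_k$ is
$$\sum_{0\le i_1\le\dots\le i_{r-1}<k}w_{i_1}\cdots w_{i_{r-1}}\ \ge\ \frac{w^{r-1}}{(r-1)!}.$$
Therefore
$$(c-1)(1-\theta_k)\ \succeq\ \theta_k\sum_{r=2}^R r\,w^{r-1}\binom cr .$$
The lemma follows because $r\,w^{r-1}+q_r\ge0$ for $2\le r\le R$. ∎

### 7.2 Functions that use parity

For $J\subseteq[n]$ of size $s-t$, define
$$Z_J(M)=\binom{|M[J]|}{k}\binom{c_J(M)-1}{d}.$$
Since $|J|$ is odd, we have $c_J(M)\ge1$, and so $Z_J$ is non-negative.

**Lemma 14.** *There is a polynomial $G$ of degree at most $R$ with the following properties.*

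1. *The sum of $Z_J(M)$ over all $J\subseteq S$ of size $s-t$ is a fixed positive multiple of $-\theta_k(c)\,G(c)$, where $c=c_S(M)$.*
2. *$G(0)=1$ and $G(1)=0$.*
3. *$|G(c)|\le1$ for integers $0\le c\le d-t$, and $|G(c)|\le1.1^{d-t}$ for integers $0\le c\le R$.*

*Proof.* To compute the sum, first choose the $k$ edges counted by the first factor of $Z_J$. There are $\binom mk$ choices. The other $s'$ vertices of $S$ consist of $c$ endpoints of crossing edges and $\mu=(s'-c)/2$ matched pairs.

Next choose the $t$-element set $S\setminus J$ among these vertices. Suppose that it contains $a$ endpoints of crossing edges, both vertices of $i$ pairs, and one vertex from each of $b$ further pairs. Then $c_J(M)=c-a+b$. Hence the sum equals $\binom mkD(c)$, where
$$D(c)=\sum_{a+b+2i=t}\omega_{a,b,i}(c)\binom{c-a+b-1}{d},\qquad \omega_{a,b,i}(c)=\binom ca\binom{\mu}{i}\binom{\mu-i}{b}2^b.$$
This also holds if $m<k$, since both sides then vanish. We regard $D$ as a polynomial in $c$. Its degree is at most $t+d=R$.

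Now let $c\in\{0,\dots,R\}$ be any integer, *even or odd*. Then $\mu\ge t$, so all weights $\omega_{a,b,i}(c)$ are non-negative. They vanish for $a>c$. Their sum is the coefficient of $z^t$ in the power series
$$(1+z)^c(1+2z+z^2)^{\mu}=(1+z)^{s'},$$
which is $\binom{s'}t$.

In a term of non-zero weight, $y=c-a+b$ lies between $0$ and $c+t$. As $d$ is odd, $\binom{y-1}d$ equals $-1$ for $y=0$. It vanishes for $1\le y\le d$. So for $c\le d-t$, only a term with $a=c$ and $b=0$ can contribute, and
$$D(c)=\begin{cases}-\dbinom{(s'-c)/2}{(t-c)/2}&\text{if $c$ is even and $c\le t$,}\\[2mm] 0&\text{otherwise.}\end{cases}$$
In particular, $D(0)=-\binom{s'/2}{t/2}\le-1$ and $D(1)=0$. Since $\binom{z-1}{j-1}=\frac jz\binom zj$, we also have $|D(c)|\le|D(0)|$ for $c\le d-t$.

For arbitrary $c\le R$, we have $y\le d+2t$. By (5),
$$|D(c)|\le\binom{s'}t\binom{d+2t}{2t}\le\binom nt\binom n{2t}\le2^{2H(3\tau)n}\le1.1^{\delta n/2}\le1.1^{d-t}.$$
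Thus $G=D/D(0)$ has properties 2 and 3. Property 1 follows from (6) and $D(0)<0$. ∎

### 7.3 Combining the two families

*Proof of the upper bound in Theorem 2.* Expand $G$ by Newton's formula:
$$G(c)=\sum_{r=0}^Rq_r\binom cr,\qquad q_r=\sum_{i=0}^r(-1)^{r-i}\binom riG(i).$$
By Lemma 14, we have $q_0=1$ and $q_1=-1$. Moreover, $|q_r|\le2^r$ for $r\le d-t$, and $|q_r|\le2^r\,1.1^{d-t}\le2^r\,1.1^{r-1}$ for $r>d-t$. So $q_2,\dots,q_R$ satisfy the hypothesis of Lemma 13.

Since $G+c-1=\sum_{r\ge2}q_r\binom cr$, we have the polynomial identity
$$c-1\ =\ -\theta_kG\ +\ \left((c-1)(1-\theta_k)+\theta_k\sum_{r=2}^Rq_r\binom cr\right).$$
Substitute $c=c_S(M)$. By Lemma 14, the first summand is a non-negative combination of the functions $Z_J$. By Lemmas 12 and 13, the second is a non-negative combination of the functions $I_{U,Y,Y'}$.

Hence the following non-negative functions form a generating set:

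- the functions $x_e$, and $c_S-1$ for odd $|S|<n/3$, of which there are at most $n^2+2^{H(1/3)n}$;
- the functions $I_{U,Y,Y'}$, of which there are at most $2^{(H(0.495)+2H(3\delta))n}$;
- the functions $Z_J$ for all admissible $s$, of which there are at most $2^{H(1/2-\tau/2)n}$, because $J$ determines $s$ and $|J|\le n/2-t$.

Each of the three families is closed under $\mathrm{Sym}_n$. By (5), their total size is at most $(2-\varepsilon)^n$ for some constant $\varepsilon>0$. Proposition 5 turns them into the required extension. ∎

## 8 Concluding remarks and future research

The exact exponential growth rate of $\mathrm{sxc}(\mathrm{PM}_n)$ remains undetermined, and we have not optimised either constant. Lemma 11 counts only one kind of crossing edge, so a finer count should raise the lower bound slightly. The lower bound also uses only the size of a support and ignores how the stabiliser acts on it. The construction in Section 7, in contrast, has to pay for splitting its supports into the three parts $U$, $Y$ and $Y'$. A tight result will probably have to take this cost into account.

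For the travelling salesman polytope, the usual dynamic program over subsets gives a symmetric extension of size $2^NN^{O(1)}$, while Corollary 3 gives the lower bound $1.66^N$. It would be interesting to know whether the base $2$ can be beaten there as well.

## References

[1] G. Braun, J. Brown-Cohen, A. Huq, S. Pokutta, P. Raghavendra, A. Roy, B. Weitz and D. Zink. The matching problem has no small symmetric SDP. *Mathematical Programming* 165, 2017. arXiv:1504.00703.

[2] G. Braun and S. Pokutta. An algebraic approach to symmetric extended formulations. In *Proceedings of ISCO*, 2012. arXiv:1206.6318.

[3] J. D. Dixon and B. Mortimer. *Permutation Groups*. Graduate Texts in Mathematics 163, Springer, 1996.

[4] J. Edmonds. Maximum matching and a polyhedron with 0,1-vertices. *Journal of Research of the National Bureau of Standards* 69B, 1965.

[5] Y. Faenza, S. Fiorini, R. Grappe and H. R. Tiwary. Extended formulations, nonnegative factorizations, and randomized communication protocols. *Mathematical Programming* 153, 2015. arXiv:1105.4127.

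[6] D. Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. *Theoretical Computer Science* 259, 2001.

[7] J. Kahn, N. Linial and A. Samorodnitsky. Inclusion-exclusion: exact and approximate. *Combinatorica* 16, 1996.

[8] V. Kaibel, K. Pashkovich and D. O. Theis. Symmetry matters for sizes of extended formulations. *SIAM Journal on Discrete Mathematics* 26, 2012. arXiv:0911.3712.

[9] S. Pokutta. (Approximate) symmetric extension complexity of the spanning tree polytope. arXiv:2606.17017, 2026.

[10] T. Rothvoss. The matching polytope has exponential extension complexity. *Journal of the ACM* 64, 2017. arXiv:1311.2369.

[11] M. Yannakakis. Expressing combinatorial optimization problems by linear programs. *Journal of Computer and System Sciences* 43, 1991. Preliminary version in STOC 1988.
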